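# Positivity and its failure for canonical bases of generalized Temperley–Lieb algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Green and Losonczy that the canonical basis of every generalized Temperley–Lieb algebra has nonnegative structure constants. Among irreducible finite and affine types, it fails exactly in types $\widetilde B_n$, $\widetilde D_n$ and $\widetilde E_7$. We decide it for all simply laced graphs except certain clique expansions of paths and cycles, and we prove it for all graphs without three pairwise commuting generators. We also show that the projection property and Green's hypothesis on bilinear forms are false in general.

## Introduction

Green and Losonczy [9] constructed a canonical basis $\{c_w\}$ for the generalized Temperley–Lieb algebra $TL(X)$ of any Coxeter graph $X$. In types $B$ and $H$, Green [5] identified it with a basis of decorated tangles. He also gave an explicit construction in terms of the generators and showed that the structure constants lie in $\mathbb N[v,v^{-1}]$.

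Three statements have been proposed for arbitrary $X$.

- The structure constants lie in $\mathbb N[v,v^{-1}]$ [10, Conjecture 1.2.4].
- The fully commutative Kazhdan–Lusztig basis elements project to the canonical basis [10]. No counterexample was known as of [1].
- There is an invariant bilinear form for which the basis is almost orthonormal. This is [5, Hypothesis 5.3.1], conjectured in general in [8] under the name Property B.

The strongest earlier results on the first two statements are as follows. Green [7] proved both for star reducible graphs, which include all finite types and $\widetilde E_6$, $\widetilde E_8$, $\widetilde F_4$. Both also hold if the defining ideal of $TL(X)$ is spanned by Kazhdan–Lusztig basis elements, by [11] and [2]. Shi's work [15] gives this condition in types $\widetilde A_n$, $\widetilde C_n$ and $\widetilde G_2$.

We show that all three statements are false. For example, in type $\widetilde D_4$, with branch node $0$ and $w=s_1s_2s_0s_3s_4s_0s_1s_2$, we shall find that
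$$c_w=b_w-b_1b_2-b_1b_2b_3b_4,\qquad c_{s_3}c_w=-c_{s_1s_2s_3}.$$
We then determine the exact range of positivity in affine type (Theorem 2.1.1), and in simply laced type apart from one class of graphs (Theorem 2.1.3). In the positive direction, we prove the conjecture for a new class of graphs with arbitrary labels (Theorem 2.1.4). We also extend the explicit constructions of [5] to a closed formula valid for all star reducible graphs (Theorem 2.2.2).

The proofs use two tools. The first (§3) is a degree bound built on Green's homology of heaps [6, 7]. The second (§4) moves leading coefficients of Kazhdan–Lusztig polynomials along star operations, following [13, 14]. Green and Xu [12] used this technique for particular families of elements of width two.

## 1. Preliminaries

### 1.1 Canonical bases

Let $X$ be a Coxeter graph with finite vertex set $S$, labels $m(s,t)$ and Coxeter group $W$. Generators are *adjacent* if $m(s,t)\ge3$. Subgraphs are always induced. We write $L(x)$ for the left descent set of $x$.

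A *commuting set* is a set of pairwise nonadjacent generators, and we identify it with the product of its members. The largest size of a commuting set is denoted by $\alpha(X)$.

Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A^-=\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. The Hecke algebra $\mathcal H$ has standard basis $\{\widetilde T_w\}$, with $(\widetilde T_s-v)(\widetilde T_s+v^{-1})=0$, and Kazhdan–Lusztig basis $C'_w=\sum_xp_{x,w}\widetilde T_x$.

When $3\le m(s,t)<\infty$, let $w_{st}$ be the longest element of $\langle s,t\rangle$. Let $J$ be the ideal generated by the elements $C'_{w_{st}}$, and let $\theta:\mathcal H\to TL(X)=\mathcal H/J$ be the quotient map. The bar involution descends to $TL(X)$. Set $\tilde t_w=\theta(\widetilde T_w)$ and $b_s=\tilde t_s+v^{-1}$.

Let $W_c$ be the set of fully commutative elements, and let $\mathcal L$ be the $\mathcal A^-$-span of $\{\tilde t_w:w\in W_c\}$. The symbol $\equiv$ denotes congruence modulo $v^{-1}\mathcal L$.

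**Theorem 1.1.1** ([4, Theorem 6.2], [9, Theorem 2.3]). *The $\tilde t_w$ with $w\in W_c$ form an $\mathcal A$-basis of $TL(X)$. For each $w\in W_c$ there is a unique bar invariant element $c_w\equiv\tilde t_w$. These elements form an $\mathcal A^-$-basis of $\mathcal L$.*

By uniqueness, the canonical basis for a subgraph is part of that for $X$. Similarly, $c_xc_y=c_{xy}$ if $x$ and $y$ involve disjoint, mutually commuting sets of generators.

For a word $\mathbf u$ in $S$, let $b(\mathbf u)$ and $\tilde t(\mathbf u)$ be the corresponding products of the $b_s$ and of the $\tilde t_s$. Let $\mathbf u^{-1}$ be the reversed word. If $\mathbf u$ is a reduced word for $w\in W_c$, we write $b_w=b(\mathbf u)$. This element equals $c_w$ plus terms $c_x$ with $x$ shorter than $w$, and $b_I=c_I$ for every commuting set $I$.

We have $b_s^2=\delta b_s$. If $3\le m=m(s,t)<\infty$, the product $b_sb_tb_s\cdots$ of length $m$ is an integer combination of the products of the same form of positive lengths $m-2,m-4,\dots$ [7, Proposition 2.6]. For $m=3$ and $m=4$ these relations read $b_sb_tb_s=b_s$ and $b_sb_tb_sb_t=2b_sb_t$. In particular,
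$$b(s\,\mathbf x\,t\,\mathbf y\,s)=b(s\,\mathbf x\mathbf y)=\delta^{-1}b(s\,\mathbf x\mathbf y\,s)\tag{1}$$
if $m(s,t)=3$ and the letters of $\mathbf x,\mathbf y$ are distinct from $s$ and commute with $s$.

A word is a reduced word for an element of $W_c$ exactly when commutations cannot produce a factor $ss$ or an alternating factor of length $m(s,t)\ge3$ [16]. For simply laced $X$, this means that at least two letters adjacent to $s$ lie between any two occurrences of $s$. In that case every monomial has the form $\delta^nb_x$ with $x\in W_c$, and so is nonzero.

**Definition 1.1.2.** An element of $TL(X)$ is *positive* if its coefficients in the canonical basis lie in $\mathbb N[v,v^{-1}]$. Positive elements of $\mathcal H$ are defined likewise, using the $C'_w$. We write $a\succeq a'$ if $a-a'$ is positive. The graph $X$ is *positive* if every product $c_xc_y$ is positive.

Subgraphs of positive graphs are positive.

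### 1.2 Kazhdan–Lusztig theory

For $x<y$, let $\mu(x,y)=\mu(y,x)$ be the coefficient of $v^{-1}$ in $p_{x,y}$, and let $\mu$ vanish on all other pairs. We use three facts, the first two from [13] and the third from [2].

- **(K1)** If $s\in L(y)$, then $C'_sC'_y=\delta C'_y$. Otherwise $C'_sC'_y=\sum_{x:\,s\in L(x)}\mu(x,y)C'_x$.
- **(K2)** If $x<y$ and $s\in L(y)\setminus L(x)$, then $\mu(x,y)$ is $1$ for $x=sy$ and $0$ otherwise.
- **(K3)** The $p_{x,y}$ and the structure constants of the basis $\{C'_w\}$ have nonnegative coefficients.

Give $\mathcal H$ the bilinear form for which the $\widetilde T_w$ are orthonormal. Left multiplication by $C'_s$ is self-adjoint, and
$$\langle C'_x,C'_y\rangle\in\delta_{x,y}+\mu(x,y)v^{-1}+v^{-2}\mathcal A^-.\tag{2}$$

The graph $X$ is *star reducible* if every element of $W_c$ can be shortened to a commuting set by steps $sty\mapsto ty$ and $yts\mapsto yt$. Here the products are reduced and $s,t$ are adjacent.

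**Theorem 1.2.1.**

(i) (Green [7, Theorems 4.6 and 6.3].) *Star reducible graphs are positive. They include all finite types, the series $E_n$ $(n\ge6)$, $F_n$ and $H_n$, and the graph $\widetilde E_6$. In particular, they include $\widetilde E_8=E_9$ and $\widetilde F_4=F_5$.*

(ii) (Shi [15]; see also [8, §2] and [11, Theorem 2.2.3].) *In types $\widetilde A_n$ and $\widetilde C_n$, the ideal $J$ is spanned by $\{C'_w:w\notin W_c\}$.*

## 2. Main results

### 2.1 Positivity

**Theorem 2.1.1.** *A connected Coxeter graph of finite or affine type is positive if and only if it is not of type $\widetilde B_n$ $(n\ge3)$, $\widetilde D_n$ $(n\ge4)$ or $\widetilde E_7$.*

**Definition 2.1.2.** Take a path with at least five vertices or a cycle with at least six. Replace each vertex by a nonempty clique, and join two cliques completely when the original vertices were adjacent. If some clique has more than one vertex, we call the result a *proper expansion*.

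**Theorem 2.1.3.** *Let $X$ be connected and simply laced, and suppose that $X$ is not a proper expansion. Then $X$ is positive if and only if $\alpha(X)\le2$ or $X$ is of type $A_n$, $\widetilde A_n$, $D_n$, $E_n$ $(n\ge6)$ or $\widetilde E_6$.*

This covers every connected simply laced graph that has no triangle, and every one that contains $D_4$.

**Theorem 2.1.4.** *Let $X$ be a Coxeter graph, with arbitrary labels, such that $\alpha(X)\le2$. Then $\theta(C'_w)=c_w$ for $w\in W_c$, and $\theta(C'_w)=0$ for $w\notin W_c$. Moreover, $X$ is positive.*

It follows that $\widetilde B_3$ is a counterexample of the least possible rank.

### 2.2 Formulae, projections and bilinear forms

A *letter* of a word means a particular occurrence of a generator. If $D$ is a set of letters, then $\mathbf u\setminus D$ is the word with those letters deleted.

**Definition 2.2.1** (Green [6]). A *gap* of $\mathbf u$ is a pair of consecutive occurrences of a generator $s$. A letter *meets* the gap if it lies between these occurrences and is adjacent to $s$. Let $\partial(\mathbf u)$ be the $0$–$1$ matrix of this relation, with rows indexed by letters and columns by gaps. Let $h(\mathbf u)$ be the dimension of its kernel over $\mathbb Q$.

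**Theorem 2.2.2.** *Let $X$ be star reducible, and let $\mathbf u$ be a reduced word for $w\in W_c$. Then*
$$c_w=\sum_{D:\ h(\mathbf u\setminus D)=|D|}(-\delta)^{-|D|}\,b(\mathbf u\setminus D).$$

In types $B$ and $H$ this is a closed form for the bases of [5]. For instance, it gives $b_1b_2b_1b_2-2b_1b_2$ for the element $s_1s_2s_1s_2$ in type $H$.

**Theorem 2.2.3.** *There is a simply laced graph with nine vertices for which the following hold.*

(i) *For some $y\in W_c$, the element $\theta(C'_y)$ is not in the canonical basis.*

(ii) *There is no $\mathcal A$-bilinear form on $TL(X)$ for which left multiplication by every $\tilde t_s$ is self-adjoint and $\langle\tilde t_x,\tilde t_y\rangle\in\delta_{x,y}+v^{-1}\mathcal A^-$ for all $x,y\in W_c$.*

(iii) *For some $x\in W_c$ and $s\in S$ with $sx\notin W_c$, we have $\tilde t_{sx}\notin v^{-1}\mathcal L$. That is, Property W of [8] fails.*

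## 3. Deletion of letters

### 3.1 A degree bound

The next lemma is essentially contained in [6] and [7, Theorem 2.1]. We include a short proof.

**Lemma 3.1.1.** *Let $s$ and $t$ be adjacent.*

(i) *The function $h$ is unchanged by commutations, by replacing a factor $sts$ by $s$, and by replacing an initial factor $st$ or a final factor $ts$ by $t$. Replacing $ss$ by $s$ lowers $h$ by one.*

(ii) *The number $h(\mathbf u\setminus D)$ is at most the nullity of the matrix obtained by deleting the rows $D$ from $\partial(\mathbf u)$. In particular, $h(\mathbf u\setminus D)\le h(\mathbf u)+|D|$.*

*Proof.* Write $\mathbf u=s_1\cdots s_N$. A kernel vector is the same as a sequence $0=\xi^0,\xi^1,\dots,\xi^N=0$ in $\mathbb Q^S$ satisfying two conditions at each position $p$:

- the vectors $\xi^{p-1}$ and $\xi^p$ differ only in coordinate $s_p$;
- the coordinates of $\xi^p$ adjacent to $s_p$ sum to zero.

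Invariance under commutations is clear. In a factor $ss$, the two equations coincide and the intermediate $s$-coordinate is free. In a factor $sts$, the outer equations force the $t$-coordinate to stay constant, and the middle equation determines the intermediate $s$-coordinate. An initial factor $st$ forces $\xi^1=0$, and final factors are treated symmetrically. This proves (i).

A sequence for $\mathbf u\setminus D$ extends to one for $\mathbf u$ that is constant across each letter of $D$. The extension satisfies all the equations except possibly those at $D$, which proves (ii). ∎

Since $\tilde t_s=b_s-v^{-1}$, we have
$$\tilde t(\mathbf u)=\sum_D(-v^{-1})^{|D|}\,b(\mathbf u\setminus D).\tag{3}$$
The following result extends [7, Lemmas 2.9 and 2.10] to all graphs.

**Lemma 3.1.2.** *For any $X$ and any word $\mathbf u$, the element $b(\mathbf u)$ is an integer combination of elements $\delta^{h(\mathbf u)-h(x)}b_x$, where $x\in W_c$ and $h(x)\le h(\mathbf u)$. Furthermore, $b(\mathbf u)\in v^{h(\mathbf u)}\mathcal L$.*

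*Proof.* We use induction on length. If $\mathbf u$ is not a reduced word for an element of $W_c$, we apply a defining relation and use Lemma 3.1.1(i).

Otherwise the first assertion is trivial and $\tilde t(\mathbf u)\in\mathcal L$. By induction and Lemma 3.1.1(ii), each term of (3) with $D\ne\emptyset$ lies in $v^{h(\mathbf u)}\mathcal L$. Hence so does $b(\mathbf u)$. ∎

*Proof of Theorem 2.2.2.* By star reducibility and Lemma 3.1.1(i), we have $h(x)=0$ for all $x\in W_c$. Lemma 3.1.2 then shows that $b(\mathbf u\setminus D)$ is $\delta^{h(\mathbf u\setminus D)}$ times a bar invariant element of $\mathcal L$.

In (3), the terms with $h(\mathbf u\setminus D)<|D|$ therefore lie in $v^{-1}\mathcal L$. In the remaining terms we may replace $v^{-1}$ by $\delta^{-1}$ without changing the class modulo $v^{-1}\mathcal L$. The resulting sum is bar invariant, so it equals $c_w$. ∎

### 3.2 Linked letters

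Let $w=I\mathbf uI'$ be a reduced word for an element of $W_c$, where $I$ and $I'$ are commuting sets. For all $K\subseteq I$ and $K'\subseteq I'$, the word $K\mathbf uK'$ is also reduced and fully commutative. Expanding $b_I$ and $b_{I'}$ thus gives
$$\tilde t_w\equiv b_I\,\tilde t(\mathbf u)\,b_{I'}=\sum_{D\subseteq\mathbf u}(-v^{-1})^{|D|}\,b(w\setminus D).\tag{4}$$
By Lemma 3.1.2, terms with $h(w\setminus D)<|D|$ may be discarded.

Suppose now that $X$ is simply laced. Two letters are *linked* by a gap if they are the only letters that meet it.

**Lemma 3.2.1.** *Let $C$ be a set of letters of $\mathbf u$ that is connected by links whose gaps have no endpoint in $C$. Let $p\in C$. Then $b(w\setminus p)=\delta^{1-|C|}b(w\setminus C)$. If $h(w\setminus p)\le1$, then*
$$\sum_{\emptyset\ne D\subseteq C}(-v^{-1})^{|D|}\,b(w\setminus D)\equiv-v^{-1}b(w\setminus p).$$

*Proof.* If $\emptyset\ne D\subsetneq C$, then some $q\in C\setminus D$ is linked to a letter of $D$. In $w\setminus D$, the corresponding gap is met only by $q$. By (1), deleting $q$ multiplies the monomial by $\delta$. Hence $b(w\setminus D)=\delta^{|D|-|C|}b(w\setminus C)$.

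Since $1-v^{-1}\delta=-v^{-2}$, the sum in the statement equals
$$\delta^{-1}\big((-v^{-2})^{|C|}-1\big)\,b(w\setminus p).$$
The scalar lies in $-v^{-1}+v^{-3}\mathcal A^-$, and $b(w\setminus p)\in v\mathcal L$. ∎

## 4. Elements of width two

### 4.1 A common quotient

Let $Z$ be the set of $z\in W$ that lie below some $w_{st}$ in the two-sided Kazhdan–Lusztig preorder. By (K3), this means that $C'_z$ occurs in an element of some $\mathcal HC'_{w_{st}}\mathcal H$. The span $\mathcal Z$ of $\{C'_z:z\in Z\}$ is an ideal containing $J$, and $Z\supseteq W\setminus W_c$.

**Lemma 4.1.1.** *The quotient map $TL(X)\to\mathcal H/\mathcal Z$ sends $c_w$ to the class of $C'_w$ for every $w\in W_c$. Thus, for $z\notin Z$, the coefficient of $c_z$ in a product of elements $c_w$ equals the coefficient of $C'_z$ in the corresponding product of elements $C'_w$.*

*Proof.* The difference of the two classes is bar invariant. It is also a $v^{-1}\mathcal A^-$-combination of the basis $\{C'_z+\mathcal Z:z\notin Z\}$, so it is zero. ∎

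The next proof is Lusztig's argument for bounding the $a$-function [14].

**Lemma 4.1.2.** *Every element of $Z$ has length at least three.*

*Proof.* We have $(C'_{w_{st}})^2=\rho\,C'_{w_{st}}$, where $\rho$ is bar invariant of degree $m(s,t)$. The one-sided ideals $\mathcal HC'_{w_{st}}$ and $C'_{w_{st}}\mathcal H$ are spanned by Kazhdan–Lusztig basis elements.

If $z\in Z$, it follows that $C'_z$ occurs in a product $C'_xC'_y$ whose factors lie in such a pair of ideals. Its coefficient is a bar invariant multiple of $\rho$, so has degree at least three.

The coefficient of $\widetilde T_e$ in $C'_xC'_y$ is $\langle C'_{x^{-1}},C'_y\rangle\in\mathcal A^-$. Since $p_{e,z}$ contains the term $v^{-\ell(z)}$, (K3) forces $\ell(z)\ge3$. ∎

### 4.2 Bridges

The next lemma is a form of the relations in [13, Theorem 4.2] and [14, §10.4]. We allow $m(s,t)=\infty$.

**Lemma 4.2.1.** *Let $s_1\cdots s_n$ be an alternating word in adjacent generators $s,t$, with $n<m(s,t)$. If $x_0$ and $z_0$ have no left descent in $\{s,t\}$, then*
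$$\mu(s_1\cdots s_nx_0,\ s_1z_0)=\mu(s_nx_0,\ s_n\cdots s_1z_0).$$

*Proof.* Suppose that $L(x)\cap\{s,t\}=\{t\}$ and $L(z)\cap\{s,t\}=\{s\}$. Then
$$\langle C'_sC'_x,C'_z\rangle=\delta\langle C'_x,C'_z\rangle=\langle C'_x,C'_tC'_z\rangle.$$
Expand the two outer terms by (K1), and compare coefficients of $v^{-1}$ using (2). The terms $\mu(x,y)\mu(y,z)$ with $s,t\in L(y)$ cancel. By (K2), what remains is
$$\sum_{x'}\mu(x',z)=\sum_{z'}\mu(x,z').$$
Here $x'\in\{sx,tx\}$ and $z'\in\{sz,tz\}$ range over the elements having exactly one left descent in $\{s,t\}$.

For $1\le a,b\le n$, put $f(a,b)=\mu(s_{n-a+1}\cdots s_nx_0,\ s_b\cdots s_1z_0)$, and put $f(0,b)=f(a,0)=0$. When $a,b\ge1$ and $a+b=n$, the identity above reads
$$f(a+1,b)+f(a-1,b)=f(a,b+1)+f(a,b-1).$$
Summing over these pairs gives $f(n,1)=f(1,n)$. ∎

**Definition 4.2.2.** A *bridge* is a triple $(I,\mathbf u,I')$, where $I,I'$ are commuting sets of size two and $\mathbf u=t_1\cdots t_r$ is a word in which consecutive letters are adjacent. If $r\ge1$, we require $t_1$ to be adjacent to both members of $I$, and $t_r$ to both members of $I'$. If $r=0$, we require every member of $I$ to be adjacent to every member of $I'$.

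**Proposition 4.2.3.** *Let $(I,\mathbf u,I')$ be a bridge, and let $y=I\mathbf uy'\in W_c$ be a reduced product with $L(y')=I'$. Then*
$$C'_{I'}\,C'_{t_r}\cdots C'_{t_1}\,C'_y\succeq C'_{y'}.$$

*Proof.* Write $I=\{i,t_0\}$ and $I'=\{l,t_{r+1}\}$. If $r\ge1$, choose the names so that $t_2\ne i$ and $t_{r-1}\ne l$. When $r=1$ and $I\cap I'\ne\emptyset$, this is achieved by taking $t_0=t_2$.

Set $x_a=t_a\cdots t_ry'$ for $0\le a\le r$, and $x_{r+1}=y'$. Set $z_a=t_a\cdots t_1y$, so that $z_0=y$. Then $L(x_a)=\{t_a\}$ for $a\le r$, and $\mu(x_0,z_0)=1$ because $y=ix_0$.

Cut $t_0\cdots t_{r+1}$ into maximal alternating pieces $t_a\cdots t_b$, with consecutive pieces sharing one letter. We show by induction along the pieces that
$$\mu(x_b,z_b)=1,\qquad z_c>z_{c-1}\ \text{ and }\ L(z_c)=\{t_c\}\quad(1\le c\le b).$$
Let $P=\{t_a,t_{a+1}\}$ be the pair of generators in the current piece. The piece is a factor of a reduced word for $y$, so its length is less than $m(t_a,t_{a+1})$.

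First, $t_bx_b$ has no left descent in $P$. For $b\le r$, this follows from maximality of the piece, together with $t_{r-1}\ne l$ if $b=r$. For $b=r+1$, the element $t_bx_b\in W_c$ has the left descent $l$, which is adjacent to $t_r$.

Next, $t_a\in L(z_a)$ and $t_az_a$ has no left descent in $P$. For $a=0$, we have $L(t_0y)=\{i\}$. For $a\ge1$, we have $t_az_a=z_{a-1}$, whose descent set is $\{t_{a-1}\}$ if $a>1$ and $I$ if $a=1$. The claim follows from maximality and $t_2\ne i$.

Lemma 4.2.1 now gives $\mu(x_b,z_b)=\mu(x_a,z_a)=1$. Also, for $a<c\le b$, we have $z_c>z_{c-1}$ and $L(z_c)\cap P=\{t_c\}$. Since $L(z_c)\subseteq L(z_{c-1})\cup\{t_c\}$, it remains only to exclude $i\in L(z_1)$. That would force $t_1\in L(iy)=\{t_0\}$, which is false. This completes the induction.

We conclude that $\mu(y',z_{r+1})=1$ and $l\in L(y')\setminus L(z_{r+1})$. Therefore $C'_lC'_{z_{r+1}}\succeq C'_{y'}$. Since $C'_{t_{r+1}}\cdots C'_{t_1}C'_y\succeq C'_{z_{r+1}}$, the result follows from (K3). ∎

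The *width* of $y\in W_c$ is the largest size of a commuting set $I$ for which there is a reduced product $y=y_1Iy_2$.

**Proposition 4.2.4.** *For any $X$, no element of $W_c$ of width at most two lies in $Z$.*

*Proof.* Let $y$ be such an element. By Lemma 4.1.2, we may assume that $\ell(y)\ge3$. By induction, it suffices to find a proper factor of $y$ that lies below $y$ in the two-sided preorder.

If $y=sty''$ is reduced with $s,t$ adjacent, then $C'_{sy}$ occurs in $C'_tC'_y$, as required. The same applies on the right, so assume that neither case occurs.

Then $I=L(y)$ has two members, and each left descent of $Iy$ is adjacent to both. Remove letters from the left of $Iy$ for as long as there is a unique left descent. This gives a reduced product $y=It_1\cdots t_ry'$, where $y'=e$ or $|L(y')|=2$.

If $y'=e$, then $y$ ends with two adjacent generators, contrary to assumption. Otherwise $(I,t_1\cdots t_r,L(y'))$ is a bridge, and Proposition 4.2.3 applies. ∎

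*Proof of Theorem 2.1.4.* Proposition 4.2.4 gives $Z=W\setminus W_c$. By Lemma 4.1.1, the map $TL(X)\to\mathcal H/\mathcal Z$ takes a basis to a basis, so $J=\mathcal Z$. The assertions follow from that lemma and (K3). ∎

Bridges also give necessary conditions for positivity.

**Corollary 4.2.5.** *Let $X$ be positive. Let $(I,\mathbf u,I')$ be a bridge such that $F=I\mathbf uI'$ is reduced and fully commutative. Let $s\notin I$ commute with both members of $I$.*

(i) *We have $b_sc_F\ne0$.*

(ii) *If $w=I\mathbf uI'\mathbf u^{-1}I$ is reduced and fully commutative, then $b_sb_w-c_{sI}$ is positive and nonzero.*

*Proof.* Apply Proposition 4.2.3 to $F^{-1}$ and reverse all products. This gives
$$C'_F\,C'_{t_r}\cdots C'_{t_1}C'_I\succeq C'_I.$$
Since $I\notin Z$, Lemma 4.1.1 and positivity give $c_F\,b(\mathbf u^{-1})b_I\succeq c_I$. Multiplying on the left by $b_s$ proves (i).

For (ii), we have $b_w=b_F\,b(\mathbf u^{-1})b_I\succeq c_I$. Hence $b_w\succeq c_w+c_I$, and $b_sb_w-c_{sI}\succeq b_sc_w$.

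Two applications of Proposition 4.2.3, starting from $w=w^{-1}$, show that $C'_I$ occurs in the product of $C'_w$ with a monomial on the right. As in (i), it follows that $b_sc_w\ne0$. ∎

## 5. Negative structure constants

### 5.1 Types $\widetilde B$ and $\widetilde D$

Take a path $t_1,\dots,t_r$ with $r\ge1$, and attach two nonadjacent vertices to $t_1$. Call this pair $A$. All edges so far have label $3$. Complete the graph in one of two ways.

- **(B)** Attach a vertex $p$ to $t_r$ with label $4$. This gives $\widetilde B_{r+2}$. Put $y_{r+1}=p$ and $\kappa=\delta$.
- **(D)** Attach vertices $p,p'$ to $t_r$ with label $3$. If $m(p,p')=2$, this gives $\widetilde D_{r+3}$. If $m(p,p')=3$, we call the graph $\widetilde D^+_{r+3}$. Put $y_{r+1}=pp'$ and $\kappa=1$.

Define $y_k=t_ky_{k+1}t_k$ for $1\le k\le r$, and $F=Ay_1A$. These words are reduced and fully commutative.

**Proposition 5.1.1.** *We have*
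$$c_F=b_F-\kappa\,b_A-b_A\sum_{j=2}^{r+1}c_{y_j}.$$
*None of the graphs $\widetilde B_n$, $\widetilde D_n$, $\widetilde D_n^+$ is positive.*

*Proof.* Put $R_k=\tilde t_{y_k}-b_{y_k}$ and $\eta=v^{-2}\delta-2v^{-1}$, so that $\delta\eta=v^{-4}-1$. Let $Q=-v^{-1}\delta$ in case (B), and $Q=\eta$ in case (D). Set
$$Q_k=Q+\eta\sum_{j=k+2}^{r+1}\tilde t_{y_j}\qquad(0\le k\le r).$$
We claim that $b_{t_k}R_{k+1}b_{t_k}=b_{t_k}Q_k$ for $1\le k\le r$. For $k=r$, this follows because $R_{r+1}$ is $-v^{-1}$ in case (B) and $v^{-2}-v^{-1}(b_p+b_{p'})$ in case (D).

Assume the claim for $k$, and write $Y=\tilde t_{y_{k+1}}$. Then
$$R_k=b_{t_k}Q_k-v^{-1}(b_{t_k}Y+Yb_{t_k})+v^{-2}Y.$$
If $k\ge2$, then $Y$ and $Q_k$ commute with $b_{t_{k-1}}$. Multiplying on both sides by $b_{t_{k-1}}$ gives $b_{t_{k-1}}(Q_k+\eta Y)=b_{t_{k-1}}Q_{k-1}$, which proves the claim.

For $k=1$, we multiply on both sides by $b_A$ instead. Since $b_Ab_{t_1}b_A=\delta b_A$ and $b_A^2=\delta^2b_A$, we obtain $b_AR_1b_A=\delta b_AQ_0$. By (4),
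$$\tilde t_F\equiv b_F+\delta Q\,b_A+(v^{-4}-1)\,b_A\sum_{j=2}^{r+1}\tilde t_{y_j}.$$
We have $\delta Q\in-\kappa+v^{-1}\mathcal A^-$, and $b_A\tilde t_{y_j}\equiv b_Ac_{y_j}\in\mathcal L$ for $j\ge2$. The formula for $c_F$ follows from bar invariance.

The defining relations give $b_pb_F=2\delta\,b_Ab_p$ in case (B), and $b_pb_F=\delta\,b_Ab_pb_{p'}$ in case (D). Therefore
$$b_pc_F=-b_pb_A\sum_{j=2}^{r}c_{y_j}\quad\text{in case (B)},\qquad b_pc_F=-b_pb_A\Big(1+\sum_{j=2}^{r}c_{y_j}\Big)\quad\text{in case (D)}.$$

If $X$ were positive, both $b_pc_F$ and its negative would be positive, so $b_pc_F=0$. In case (D), this is impossible because $b_pb_A\ne0$ and there can be no cancellation. In case (B), it contradicts Corollary 4.2.5(i) for the bridge $(A,y_1,A)$. ∎

Case (D) with $r=1$ is the example in the Introduction.

### 5.2 Two trees

Let $T_{2,2,3}$ be the simply laced tree with one branch vertex and arms of $2$, $2$ and $3$ vertices.

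**Proposition 5.2.1.** *Neither $\widetilde E_7$ nor $T_{2,2,3}$ is positive.*

*Proof.* Label $\widetilde E_7$ as the path $1,\dots,7$ with $0$ joined to $4$. Label $T_{2,2,3}$ as the union of the paths $1,2,3,4,5$ and $3,6,7,8$. We use the respective words
$$w=(013)(24)(35)(46)(057)(46)(35)(24)(013),$$
$$w=(268)(37)(46)(35)(24)(13)(26)(37)(468).$$
Each bracket is a commuting set. Write $g_k$ for the occurrence of the generator $g$ in the $k$-th bracket, and let $\mathbf u$ consist of the seven inner brackets.

In both words, every gap is met by exactly two letters, so $w$ is reduced and fully commutative. The links define a graph on the letters of $\mathbf u$, with three components $C_0,C_1,C_2$.

| | $\widetilde E_7$ | $T_{2,2,3}$ |
|---|---|---|
| hexagon in $C_0$ | $2_2,4_2,4_4,4_6,4_8,2_8$ | $7_2,3_2,3_4,3_6,3_8,7_8$ |
| other edges of $C_0$ | $\{4_4,6_4\},\{4_6,6_6\}$ | $\{3_4,5_4\},\{3_6,1_6\}$ |
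| path $C_1$ | $5_3,3_3,3_7,5_7$ | $4_3,6_3,6_7,2_7$ |
| path $C_2$ | $0_5,5_5,7_5$ | $2_5,4_5$ |
| $K$ | $\{0,1,3,5,7\}$ | $\{2,4,6,8\}$ |
| $f$ | $b(0136576)$ | $b(215468)$ |
| $s$ and $p_0$ | $7$ and $6_4$ | $4$ and $3_2$ |

Apart from zero rows, $\partial(w)$ is the incidence matrix of this graph, which is bipartite and has one cycle. Its nullity is therefore $1$. The rows of each component satisfy exactly one linear relation up to scalars, and that relation involves all of them. By Lemma 3.1.1(ii),
$$h(w\setminus D)\le1+|D|-\#\{i:D\cap C_i\ne\emptyset\}.$$
We may thus discard from (4) every $D$ that meets two or more components. Choose $p_1\in C_1$ and $p_2\in C_2$. Lemma 3.2.1 gives
$$\tilde t_w\equiv b_w-v^{-1}\sum_{i=0}^2b(w\setminus p_i),\qquad b(w\setminus p_i)\in v\mathcal L.$$

The letters of $w\setminus C_0$ commute, and $b(w\setminus C_0)=\delta^8b_K$. After three squares are removed, $w\setminus C_1$ becomes $(013)(246)(057)(46)(013)$ or $(268)(357)(24)(13)(468)$, respectively. Three applications of (1) and the removal of one more square give $b(w\setminus C_1)=\delta^4f$. By Lemma 3.2.1,
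$$b(w\setminus p_0)=\delta b_K,\qquad b(w\setminus p_1)=\delta f.$$

Suppose that $X$ is positive. The element $b(w\setminus p_2)$ is positive, bar invariant and in $v\mathcal L$. It therefore equals $\delta g+g'$, where $g,g'$ are $\mathbb N$-combinations of canonical basis elements. Hence
$$c_w=b_w-b_K-f-g.$$
By (1), $b_sb_w=b(w\setminus p_0)=\delta b_K=b_sb_K$. Consequently $b_sc_w=-b_sf-b_sg$. This contradicts positivity, since the monomial $b_sf$ is nonzero. ∎

### 5.3 Graphs with cycles

All graphs in this subsection are simply laced. A *claw* is a copy of $D_4$. A *bull* is a triangle with pendant vertices attached at two different corners. A *tadpole* is a cycle with one pendant vertex.

**Proposition 5.3.1.** *A graph consisting of a claw and one further vertex adjacent to at least two of its leaves is not positive.*

*Proof.* Let the claw have centre $t$ and leaves $1,2,3$, and let $z$ be adjacent to $1$ and $2$. Put $\mathbf u=t\,2\,z\,1\,t$. Then $(\{1,3\},\mathbf u,\{2,3\})$ is a bridge, and $F=(13)\,\mathbf u\,(23)$ is reduced and fully commutative.

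There is one gap for each of $1,2,3,t$. The rows of $\partial(F)$ for the five letters of $\mathbf u$ are the linear forms
$$x_1+x_3,\qquad x_t,\qquad x_1+x_2+\epsilon x_3+\epsilon'x_t,\qquad x_t,\qquad x_2+x_3,$$
where $\epsilon,\epsilon'\in\{0,1\}$ record whether $z$ is adjacent to $3$ and to $t$. The kernel is zero, even after one of the two rows $x_t$ is deleted. We may therefore discard from (4) every $D$ containing the letter $2$ or the letter $1$ of $\mathbf u$.

The other three letters of $\mathbf u$ form a set $C$ connected by the gaps of $1$ and $2$, and $b(F\setminus C)=\delta^3b_1b_2b_3$. Lemma 3.2.1 gives
$$c_F=b_F-b_1b_2b_3.$$
By (1), $b_2b_F$ is the monomial obtained by deleting the first $t$ from $F$, and this equals $\delta b_1b_2b_3$. Thus $b_2c_F=0$, and Corollary 4.2.5(i) shows that the graph is not positive. ∎

**Proposition 5.3.2.** *The bull is not positive, and neither is any tadpole whose cycle has length at least five.*

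*Proof.* We apply Corollary 4.2.5(ii). In both cases every gap of the word $w$ is met by at least two letters, so $w$ is reduced and fully commutative.

For the bull, let the triangle be $\{t,u,j\}$, with $i$ attached to $t$ and $s$ attached to $u$. Use the bridge $(\{i,j\},tu,\{j,s\})$. Applying (1) to the generators $s,j,i,j$ in turn gives
$$b_sb_w=b(s\,ij\,tu\,js\,ut\,ij)=b(sij)=c_{sI}.$$
This violates the corollary.

For the tadpole, let the cycle be $t,s,q_1,\dots,q_k,a$ with $k\ge2$, and let $p$ be attached to $t$. Use the bridge $(\{p,a\},\mathbf u,\{p,s\})$, where $\mathbf u=t\,s\,q_1\cdots q_k\,a\,t$. Applying (1) to $s,a,p,s$ in turn gives
$$b_sb_F=b(p\,a\,s\,q_2\cdots q_{k-1}).$$
Multiply on the right by $b(\mathbf u^{-1}pa)$, and apply (1) to $a,q_{k-1},\dots,q_2,s,p$ in turn. We obtain
$$b_sb_w=b(p\,a\,s\,q_2\,a).$$
If $k=2$, this is $c_{sI}$. If $k\ge3$, it is $\delta c_{sIq_2}$. Both possibilities violate the corollary. ∎

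### 5.4 The classifications

*Proof of Theorem 2.1.1.* The three excluded families are not positive, by Propositions 5.1.1 and 5.2.1. The finite types and $\widetilde E_6$, $\widetilde E_8$, $\widetilde F_4$ are covered by Theorem 1.2.1(i). Type $\widetilde G_2$ is covered by Theorem 2.1.4. In types $\widetilde A_n$ and $\widetilde C_n$, Theorem 1.2.1(ii) gives $J=\mathcal Z$, so positivity follows from Lemma 4.1.1 and (K3). ∎

*Proof of Theorem 2.1.3.* The listed graphs are positive by Theorems 1.2.1(i), 2.1.1 and 2.1.4. Conversely, let $X$ be positive. Then $X$ contains no bull.

Suppose that $X$ contains no claw. By [3, Theorem 1.1], a connected graph with no claw and no bull either has $\alpha\le2$, or is a path, a cycle or a proper expansion. This gives the conclusion.

Now suppose that $X$ contains a claw. Proposition 5.3.1 and the exclusion of $\widetilde D_4$ and $\widetilde D_4^+$ imply the following.

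> $(*)$ A vertex outside a claw is not adjacent to its centre, and is adjacent to at most one of its leaves.

We first show that $X$ has no triangle. Suppose otherwise, and let $p_0$ be the centre of a claw. By $(*)$, it has degree three and lies on no triangle. Choose a shortest path $p_0,p_1,\dots,p_r$ ending on a triangle $\{p_r,t,u\}$. Let $a,a'$ be the leaves of the claw other than $p_1$.

By minimality, $t$ and $u$ are adjacent to none of $p_0,\dots,p_{r-1}$. By minimality and $(*)$, the vertices $a,a'$ are adjacent to none of $p_1,\dots,p_r$. If there is no edge between $\{a,a'\}$ and $\{t,u\}$, we have found a subgraph $\widetilde D_n^+$, which is impossible.

So suppose that $a$ is adjacent to $t$. Minimality gives $r\le2$, and $(*)$ gives $r=2$. Then $a$ lies on no triangle, so $\{p_2,t,u,p_1,a\}$ is a bull. This is also impossible.

Next we show that $X$ has no cycle. A shortest cycle is induced, has length $g\ge4$, and is not all of $X$. Choose a vertex $p$ outside it that is adjacent to a vertex $t$ on it. Then $t$ is the centre of a claw whose leaves are $p$ and the two neighbours of $t$ on the cycle. If $g=4$, the vertex opposite $t$ violates $(*)$. If $g\ge5$, minimality shows that $p$ has no other neighbour on the cycle, and we contradict Proposition 5.3.2.

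Thus $X$ is a tree. As it contains no $\widetilde D_n$, it has exactly one branch vertex, which has degree three. Let the arms have sizes $a\le b\le c$. The exclusion of $\widetilde E_7$ gives $b\le2$. The exclusion of $T_{2,2,3}$ then gives $a=1$ or $(a,b,c)=(2,2,2)$. These are the types $D_n$, $E_n$ and $\widetilde E_6$. ∎

## 6. Projections and bilinear forms

### 6.1 Proof of Theorem 2.2.3

Let $I$ be a commuting set of size six. Add two nonadjacent vertices $t,u$, each joined to every member of $I$, and a vertex $s$ joined only to $t$. All edges have label $3$. Put $y=I\,tu\,I\in W_c$.

Since $b_Ib_tb_I=b_Ib_ub_I=\delta^5b_I$, formula (4) gives
$$\tilde t_y\equiv b_y+(v^{-3}-v^{-1})\delta^5b_I\equiv b_y-(v^4+4v^2+5)\,b_I.$$
Hence
$$c_y=b_y-(\delta^4-1)\,b_I.\tag{5}$$

In $\mathcal H$ we have
$$C'_IC'_tC'_uC'_I=C'_I\widetilde T_t\widetilde T_uC'_I+v^{-1}C'_I(\widetilde T_t+\widetilde T_u)C'_I+v^{-2}\delta^6C'_I.$$
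The words $ItI$ and $IuI$ are reduced, because $tIt$ and $uIu$, taken elementwise, contain no member of $I$. So the first two terms on the right sum to $\widetilde T_y$ plus a $v^{-1}\mathcal A^-$-combination of standard basis elements. It follows that
$$C'_y=C'_IC'_tC'_uC'_I-(v^4+6v^2+15+6v^{-2}+v^{-4})\,C'_I.$$
Comparison with (5) gives
$$\theta(C'_y)=c_y-(2v^2+10+2v^{-2})\,c_I,$$
which proves (i).

Since $c_y$ does not involve $s$, we have $c_{ys}=c_yb_s$. Also $b_sb_yb_s=b_sb_Ib_ub_I=\delta^5c_{sI}$. By (5),
$$b_sc_{ys}=\big(\delta^5-\delta(\delta^4-1)\big)c_{sI}=\delta c_{sI}=b_sc_{sI}.\tag{6}$$

Suppose that a form as in (ii) exists. Then $\langle c_x,c_z\rangle\in\delta_{x,z}+v^{-1}\mathcal A^-$ for all $x,z\in W_c$. However, (6) gives
$$\delta\langle c_{sI},c_{sI}\rangle=\langle b_sc_{ys},c_{sI}\rangle=\langle c_{ys},b_sc_{sI}\rangle=\delta\langle c_{ys},c_{sI}\rangle.$$
This is a contradiction, and (ii) follows.

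Finally, suppose that Property W holds. Then $b_s\mathcal L\subseteq v\mathcal L$, and $b_s\tilde t_x\in\mathcal L$ whenever $x\in W_c$ and $s\notin L(x)$. Since $s\notin L(ys)$, we obtain $b_sc_{ys}\in\mathcal L$. This contradicts (6) and proves (iii). ∎

### 6.2 Concluding remarks

Theorem 2.1.1 limits how far the main theorems of [5] can be extended. In types $\widetilde B_n$, $\widetilde D_n$ and $\widetilde E_7$, the canonical basis cannot be a basis of diagrams whose multiplication rules have nonnegative coefficients.

We have not obtained a classification of all positive Coxeter graphs. In simply laced type, the proper expansions are the only connected graphs left undecided; the smallest are the three graphs obtained by doubling one vertex of $A_5$. With arbitrary labels, the problem remains open in general. We also do not know whether the projection property or [5, Hypothesis 5.3.1] can fail in affine type.
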